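\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{keylemma}[theorem]{Key Lemma}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notations}[theorem]{Notations}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\disc}{disc}
\newcommand{\defi}[1]{\textsf{#1}}
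\newcommand{\sub}[2]{\par\medskip\noindent #1) {\it #2}\par\nobreak\smallskip}

\title[Deforming rings of integers]{Deforming rings of integers\\[4pt]
--- The arithmetic Oort problem ---}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the analogue of the Oort Conjecture for number fields and $p$-adic fields. For instance, if $L|\Q$ is Galois with cyclic inertia groups, then $\cO_L$ is the fiber at $T=0$ of a regular Galois cover of $\Z[[T]]$ all of whose branch components have characteristic zero. For every $p$ we also determine the inertia groups for which such deformations always exist after enlarging the residue field. They are the cyclic groups, the dihedral groups of order $2p^n$, and $A_4$ when $p=2$.
\end{abstract}

\maketitle

\section{Introduction}

By the Oort Conjecture, proved by \textsc{Obus--Wewers} \cite{OW} and \textsc{Pop} \cite{Pop}, a Galois cover of smooth curves in characteristic $p$ with cyclic inertia groups lifts to characteristic zero. In other words, a wildly ramified point with cyclic inertia is always a collision of tamely ramified points. We show that the same is true for wild ramification in rings of integers, and we find all the inertia groups with this property.

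Let $G$ be a finite group. A \defi{$G$-cover} of a ring $A$ is a locally free $A$-algebra $B$ of rank $|G|$, with an action of $G$, which becomes a $G$-torsor after inverting a non-zero divisor of $A$. Then $B^G=A$. Let $\cO$ be the ring of integers of a number field or of a $p$-adic field, i.e., a finite extension of $\Q_p$. A \defi{tame deformation} of a $G$-cover $B_0$ of $\cO$ is a $G$-cover $B$ of $\cO[[T]]$ such that:
\begin{itemize}
\item[i)] $B/TB\cong B_0$ as $G$-covers.
\item[ii)] $B$ is \'etale at the prime $\p[[T]]$, for every maximal ideal $\p$ of $\cO$.
\end{itemize}
By ii), the components of the branch locus have characteristic zero. If $B_0$ is a ring of integers, then $B$ is regular by i), and it is tamely ramified in codimension one. An example is
\[
\Z[[T]][Z]\big/\big(Z^3-TZ^2-(T+3)Z-1\big),\qquad Z\mapsto-1/(1+Z).
\]
Its fiber at $T=0$ is the ring of integers of the cubic field of conductor $9$, and its branch locus is $T^2+3T+9=0$.

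\medskip
{\bf Arithmetic Oort Problem.} {\it Let $L|F$ be a Galois extension of number fields, or of $p$-adic fields, with cyclic inertia groups. Does $\cO_L$ have a tame deformation, possibly after enlarging the residue fields at the wild primes?}
\medskip

For $k[[t]]$ in place of $\cO$, the substitution $t\mapsto t-T$ would move the branch locus away from $t=0$. Rings of integers have no such substitution, and a branch point which leaves the prime $p$ has to become tame.

\smallskip
{\bf Notation:} We say that a group is \defi{of Oort type} for $p$ if it is cyclic, or dihedral of order $2p^n$ with $n\ge1$, or if $p=2$ and it is $A_4$. A group is \defi{cyclic-by-$p$} if it has a normal Sylow $p$-subgroup with cyclic quotient. A Galois extension $L|K$ of $p$-adic fields is \defi{deformable} if $\cO_L\otimes_{\cO_K}\cO_{K'}$ has a tame deformation for some finite unramified $K'|K$.

\begin{theorem}\label{global}
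Let $L|F$ be a Galois extension of number fields whose inertia groups above each $p$ are of Oort type for $p$, e.g., cyclic. Let $\Sigma$ be the set of primes of $F$ which are wildly ramified in $L$. Then there is an integer $f\ge1$ such that $\cO_L\otimes_{\cO_F}\cO_{F'}$ has a tame deformation for every finite $F'|F$ whose residue degrees above $\Sigma$ are divisible by $f$.

If the primes in $\Sigma$ are unramified over $\Q$, in particular if $F=\Q$, then $\cO_L$ itself has a tame deformation.
\end{theorem}

One can choose $F'$ so that the tensor product is $\cO_{LF'}$. In general $f=1$ is impossible, see Remark~\ref{last}. The list of groups is sharp by the following local result.

\begin{theorem}\label{local}
Let $L|K$ be a Galois extension of $p$-adic fields with inertia group $I$.
\begin{itemize}
\item[\rm1)] If $I$ is of Oort type, then $L|K$ is deformable.
\item[\rm2)] Every other cyclic-by-$p$ group is the group of a totally ramified extension of $p$-adic fields which is not deformable.
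\item[\rm3)] Let $I=C\rtimes\Z/m$ be non-cyclic, with $C$ a cyclic $p$-group and $p\nmid m$. Let $l$ be the first positive lower ramification jump. Then $L|K$ is deformable if and only if $\Z/m$ acts faithfully on $C$ and $m$ divides $l+1$.
\item[\rm4)] In the deformable cases of {\rm1)} and {\rm3)} one can take $K'=K$, provided that $K|\Q_p$ is unramified or $L|K$ is tame.
\end{itemize}
\end{theorem}

If one deforms a single representation, the Galois group is allowed to grow, and many more inertia groups can be treated. For a height one prime $x\ne(T)$ of $A=\cO_K[[T]]$, let $n_x$ be the length of $A/(x,T)$, and let $I_x$ be an inertia group above $x$. We write $a(\rho)$ for the exponent of the Artin conductor.

\begin{theorem}\label{reps}
Let $\rho$ be a complex representation, with finite image, of the absolute Galois group of a $p$-adic field $K$. Suppose that its restriction to inertia is a direct sum of representations induced from characters. Then, after a finite unramified extension of $K$, the absolute Galois group of ${\rm Quot}(\cO_K[[T]])$ has a representation $\tilde\rho$ with finite image which is unramified at $(\pi_K)$ and at $(T)$, specializes to $\rho$ at $T=0$, and satisfies
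\[
a(\rho)=\textstyle\sum_x n_x\codim\tilde\rho^{\,I_x}.
\]
\end{theorem}

The hypothesis holds whenever $\dim\rho<p$. By Brauer's theorem, every $\rho$ is a virtual difference of two representations which satisfy it. We do not know whether every single $\rho$ has such a deformation, even with infinite monodromy.

\smallskip
{\bf Historical Note:} For curves, the cyclic groups of order $p$ and $p^2$ were treated by \textsc{Oort--Sekiguchi--Suwa} \cite{OSS} and \textsc{Green--Matignon} \cite{GM}. In the general case, \textsc{Pop} \cite{Pop} splits a wild branch point by a deformation in characteristic $p$, and then applies \cite{OW}. That deformation suggested the present problem. \textsc{Chinburg--Guralnick--Harbater} \cite{CGH1}, \cite{CGH2} conjectured that the local actions of the groups of Oort type always lift. They excluded all other groups by the obstruction of \textsc{Bertin} \cite{Ber}, apart from the generalized quaternion groups, which were excluded by \textsc{Brewis--Wewers} \cite{BrW}. For odd $p$ their conjecture is proved in a recent preprint of \textsc{Hayashi} \cite{Hay}, after work of \textsc{Bouw--Wewers} \cite{BoW}, \textsc{Obus} \cite{Ob1}, \textsc{Kalita--Ray} \cite{KR} and others. For $p=2$ the literature covers $A_4$ and the dihedral groups of order at most $8$, see \cite{Ob2}, \cite{We}. Theorem~\ref{local}, 1), 2) is the arithmetic counterpart of this conjecture for all $p$, and part 3) is the counterpart of Conjecture~1.9 of \cite{Ob1}.

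We have not found the arithmetic problem in the literature. Galois covers of $\Z[[T]]$ were constructed by \textsc{Harbater} \cite{Har}. The problem of \textsc{Beckmann} \cite{Bec} prescribes a fiber of a cover of the line, but only as a field extension. Our theorems are analogues of the lifting theorems for curves. We neither use nor reprove those theorems.

\smallskip
{\bf About the proof:} Let $\sigma$ generate a totally ramified cyclic extension of degree $N$, and let $z$ be a uniformizer. Then $\sigma z=\alpha(z)$ for a polynomial $\alpha$, and $z$ is a periodic point of $\alpha$. Periodicity is a single equation,
\[
\big(\alpha^{\circ N}(z)-z\big)\big/\big(\alpha^{\circ N/p}(z)-z\big)=0,
\]
familiar from \textsc{Lubin}'s proof of Sen's theorem \cite{Lub}. Letting $\alpha$ vary, we obtain a parameter scheme for covers which is a complete intersection. Hence the components of its Witt vector jet schemes have at least the expected dimension. On the other hand, the canonical form of this scheme turns out to measure the conductor, and class field theory then shows that the ramified jets have smaller dimension. So the given extension is a limit of unramified ones, and this yields the deformation. The dimension argument is modeled on \textsc{Musta\c{t}\u{a}} \cite{Mu} and \textsc{Aizenbud--Avni} \cite{AA}, and the volume estimate on \textsc{Serre}'s mass formula \cite{Se2}. The two steps are Key Lemmas~\ref{KL1} and~\ref{KL2}.

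\section{Recalling some known facts}

For a $p$-adic field $K$ we denote by $\pi$ a uniformizer and by $q$ the order of the residue field. Further, $v$ is the valuation of $\overline K$ with $v(\pi)=1$, and $|\cdot|=q^{-v(\cdot)}$. The constants in $O(\cdot)$ may depend on the groups and schemes under discussion and on a bound for $v(p)$, but not on $q$.

\sub{A}{Conductors and characters}

A \defi{$G$-algebra} $E$ over $K$ is a $G$-torsor, not necessarily a field. We write $\cO_E$ for the maximal order of an \'etale $K$-algebra $E$, and $d(E)$ for the exponent of its discriminant. Valuations of elements of $E$ are computed through a fixed $K$-homomorphism $\iota:E\to\overline K$.

\begin{fact}\label{conductor}
Let $C$ be cyclic, and let $h\in C$ have order $p$. Let $E$ be a $C$-algebra over $K$ with inertia group $I$ and $\cO_E=\cO_K[z]$. Let $\chi$ be the character of $K^\times$ given by a faithful character of $C$, and set
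\[
\beta=v\Big((hz-z)\textstyle\prod_{g\ne1}(gz-z)\Big).
\]
If $I=1$ or $h\in I$, then $\beta=a(\chi)$. Otherwise $\beta\ge1/2$.
\end{fact}

\begin{proof}
The factors with $g\notin I$ are units, and the product over $g\ne1$ generates the different. This settles the cases $h\notin I$. If $h\in I$, then $h$ lies in every non-trivial lower ramification group $I_j$. Hence
\[
|I|\,\beta=\#\{j\ge0: I_j\ne1\}+\textstyle\sum_{j\ge0}(|I_j|-1)=\sum_{j\ge0,\ I_j\neq1}|I_j|=|I|\,a(\chi),
\]
by \cite{Se1}, IV, \S1 and VI, \S2.
\end{proof}

Let $K'|K$ have bounded degree, let $U^j$ be the higher unit groups of $K'$, and let $\cX$ be a group of characters of $K'^\times$ of bounded exponent. The conductors in $\cX$ are bounded, since $v(p)$ is. Let $\nu_j$ be the number of characters of $U^j/U^{j+1}$ which come from elements of $\cX$. Filtering $\cX$ by the conductor gives:

\begin{fact}\label{count}
The number of $\chi\in\cX$ with $a(\chi)\le a$ is $O\big(\prod_{1\le j<a}\nu_j\big)$. Moreover:
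\begin{itemize}
\item[\rm1)] If $K'=K$, then $\nu_j\le q$.
\item[\rm2)] If $K'|K$ is quadratic and $\cX$ is trivial on $K^\times$, then $\nu_j\le q$. If in addition $K'|K$ is ramified, then $\nu_j=1$ for even $j$.
\item[\rm3)] If $p=2$ and $\cX$ has exponent $2$, then $\nu_j\le2$ for even $j$.
\end{itemize}
\end{fact}

For 3), recall that the squares have index at most two in $U^j/U^{j+1}$ when $j$ is even.

\sub{B}{Volumes on complete intersections}

Let $\cO$ be the ring of integers of a $p$-adic field. By a \defi{complete intersection} over $\cO$ we mean a scheme
\[
M=\Spec\cO[x_1,\dots,x_{n+c}]/(\phi_1,\dots,\phi_c)
\]
whose generic fiber is smooth of pure dimension $n$. We fix $b$ such that $p^b$ lies in the ideal generated by the $\phi_i$ and the $c\times c$ minors of the Jacobian matrix $D\phi$.

The \defi{Gelfand--Leray form} $\omega$ on the generic fiber is defined by $\omega\wedge d\phi_1\wedge\dots\wedge d\phi_c=dx_1\wedge\dots\wedge dx_{n+c}$. For every $p$-adic field $K\supset\cO$ it gives a measure $\vol$ on $M(\cO_K)$. If $\Omega\subset\cO_K^{n+c}$ is compact and open, then $\vol(\Omega\cap M(\cO_K))$ is the density at $0$ of the image under $\phi$ of the Haar measure on $\Omega$. If $M$ is flat over $\cO$, then $\omega$ generates the canonical sheaf of $M$ over $\cO$, see \cite{Liu}, \S6.4. So up to a unit $\omega$ does not depend on the presentation, even if affine space is replaced by a scheme \'etale over it.

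\begin{fact}\label{density}
Let $j\ge2b+2$ and $Y\subset M(\cO_K/p^2)$. The number of points of $M(\cO_K/p^j)$ above $Y$ equals $|\cO_K/p^j|^{\,n}$ times the volume of the set of points of $M(\cO_K)$ above $Y$.
\end{fact}

\begin{proof}
Set $i=b+2$. It suffices to compare the two sides on a ball $x+p^i\cO_K^{n+c}$ with $\phi(x)\equiv0$ mod $p^j$. Write $D\phi(x)=\Theta U$, where $U:\cO_K^{n+c}\to\cO_K^c$ is surjective and $\Theta$ is a square matrix with $p^b\Theta^{-1}$ integral. Then
\[
\phi(x+p^iu)=\phi(x)+p^i\Theta\big(Uu+p^2R(u)\big)
\]
with $R$ an integral polynomial map. By Hensel's Lemma, $u\mapsto Uu+p^2R(u)$ carries Haar measure to Haar measure. So the image of the Haar measure on the ball has constant density on $p^i\Theta\cO_K^c$, and this lattice contains $p^j\cO_K^c$.
\end{proof}

\sub{C}{Bertin's obstruction}

The argument of \cite{Ber} carries over to our situation. For a totally ramified Galois extension $L|K$ with uniformizer $z$, set $i(g)=v_L(gz-z)$.

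\begin{fact}\label{bertin}
Let $A$ be a complete regular local ring of dimension two with $A/TA=\cO_K$. Let $B$ be a $G$-cover of $A$ with $B/TB=\cO_L$, where $L|K$ is totally ramified. Suppose that $B$ is \'etale at the height one primes containing $p$. Let $\Xi$ be the disjoint union, over the branch components $x$, of $n_x$ copies of $G/I_x$. Then $\Xi$ is a $G$-set with non-trivial cyclic stabilizers, and
\[
|\Xi^g|=i(g)\ \ \hbox{for }g\ne1,\qquad a(\rho)=\textstyle\sum_xn_x\codim\rho^{I_x}
\]
for every representation $\rho$ of $G$.
\end{fact}

\begin{proof}
The ring $B=A[z]$ is regular and local. The branch components have characteristic zero. Hence the inertia groups are cyclic, and the divisor of $gz-z$ is the reduced sum of the height one primes $y$ with $g\in I_y$. A prime $y$ above $x$ meets $T=0$ with multiplicity $[\kappa(y):\kappa(x)]\,n_x$, and it accounts for $[\kappa(y):\kappa(x)]$ points of $G/I_x$. This gives the first formula. It says that the Artin character is $\sum_xn_x({\rm reg}_G-\Ind_{I_x}^G1)$, which gives the second.
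\end{proof}

\section{The deformation criterion}

\begin{notations}
Let $M$ be a complete intersection over $\cO_K$. Let $P(Z)$ be a monic polynomial whose coefficients are functions on $M$, and let $\Delta$ be its discriminant. For $K'|K$ finite, we call $x\in M(\cO_{K'})$ \defi{maximal} if $\cO_{K'}[Z]/(P_x)$ is regular, i.e., is the maximal order of an \'etale algebra. We call $x$ \defi{ramified} if $\Delta(x)$ is not a unit. Finally, $\cO_s$ denotes the unramified extension of $\cO_K$ of degree $s$, and $k_s$ its residue field.
\end{notations}

\begin{keylemma}\label{KL1}
Suppose that the volume of the set of maximal ramified points of $M(\cO_s)$ tends to $0$ as $s\to\infty$. Then for every maximal $\gamma\in M(\cO_K)$ there exist $s$ and $x\in M(\cO_s[[T]])$ such that $x(0)=\gamma$ and $\Delta(x)\not\equiv0$ mod $\pi$.
\end{keylemma}

The rest of this section is the proof. We may assume that $\gamma$ is ramified. Set $k=k_1$ and $e=v(p)$, and fix $j\ge2b+2$.

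\sub{A}{The jet scheme}

Let $J$ be the Greenberg transform of $M$ modulo $p^j$. This is the $k$-scheme with
\[
J(S)=M\big(\cO_K\otimes_{W(k)}W_j(S)\big)
\]
for all $k$-algebras $S$. Using the basis $1,\pi,\dots,\pi^{e-1}$ and Witt coordinates, $J$ is defined by $cej$ equations in an affine space of dimension $(n+c)ej$. Hence {\it every irreducible component of $J$ has dimension at least $nej$.} The reduction of $\Delta$ modulo $\pi$ is a regular function $\overline\Delta$ on $J$.

Let $\kappa\supset k$ be algebraically closed, and let $Q$ be a monic polynomial over $\cO_\kappa=\cO_K\otimes_{W(k)}W(\kappa)$. The ring $\cO_\kappa[Z]/(Q)$ fails to be regular if and only if there is $\theta\in\kappa$ with
\[
Q([\theta])\equiv0\bmod\pi^2,\qquad Q'([\theta])\equiv0\bmod\pi .
\]
So maximality depends only on $x$ modulo $p^2$, and it makes sense for geometric points of $J$. For $Q=P_x$ the two congruences say that certain Witt coordinates vanish. Thus they define a closed subset of $J\times\mathbb A^1$, which is finite over $J$ because $P$ is monic. It follows that the maximal points form an open subset $J'\subset J$.

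\sub{B}{The ramified jets have smaller dimension}

Let $J''\subset J'$ be the zero locus of $\overline\Delta$. By Fact~\ref{density} and the hypothesis, $|J''(k_s)|=o(q^{snej})$. By the Lang--Weil estimates, $\dim J''<nej$.

The point $\gamma$ gives a point $\gamma_j\in J'(k)$. An irreducible component of $J'$ through $\gamma_j$ has dimension at least $nej$, so it is not contained in $J''$. Hence there is an irreducible curve through $\gamma_j$ on which $\overline\Delta$ is not identically zero. Normalize this curve and complete it at a point above $\gamma_j$. For some $s$ we get a point $\xi\in J(k_s[[t]])$ with
\[
\xi(0)=\gamma_j,\qquad\overline\Delta(\xi)\ne0 .
\]

\sub{C}{From jets to power series}

Let $R=W(k_s)[[T]]$, and identify $R/p$ with $k_s[[t]]$. The last ghost component induces a ring homomorphism $W_j(R/p)\to R/p^j$. Precompose it with the automorphism of $k_s[[t]]$ which fixes $t$ and acts on $k_s$ by the $(1-j)$-th power of Frobenius. The result is a homomorphism of $W(k_s)$-algebras
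\[
W_j(k_s[[t]])\to R/p^j .
\]
It is compatible with $t\mapsto0$ and $T\mapsto0$, and modulo $p$ it sends $(u_0,u_1,\dots)$ to $u_0(T^{p^{j-1}})$.

Set $A=\cO_s[[T]]$. Applying this homomorphism to $\xi$ and lifting, we get $y\in A^{n+c}$ with
\[
\phi(y)\equiv0\bmod p^j,\qquad y(0)\equiv\gamma\bmod p^j,\qquad\Delta(y)\not\equiv0\bmod\pi .
\]
Replace $y$ by $y-y(0)+\gamma$. Then $y(0)=\gamma$ and $\phi(y)\in p^jTA^c$. Since $j>b$, the element $p^b$ lies in the ideal of maximal minors of $D\phi(y)$. By Cramer's rule there is a matrix $\Theta$ over $A$ with $D\phi(y)\,\Theta=p^b\cdot1$. Therefore
\[
\phi(y+p^b\Theta u)=p^{2b}\big(\epsilon+u+\hbox{terms of degree $\ge2$ in $u$}\big),\qquad\epsilon\in p^2TA^c .
\]
By successive approximation the right hand side vanishes for some $u\in p^2TA^c$. The point $x=y+p^b\Theta u$ has the required properties, and Key Lemma~\ref{KL1} is proved. \qed

\section{Charts and their volumes}

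In this section $L_0|K_0$ is a totally ramified Galois extension of $p$-adic fields with group $G$ and residue field $k$, and $\Lambda=W(k)$. The letter $K$ denotes a variable $p$-adic field containing $\Lambda$.

\begin{definition}
A \defi{chart} for $L_0|K_0$ consists of a $G$-cover $\cA\subset\cB=\cA[z]$ of regular domains, such that $M=\Spec\cA$ is a complete intersection over $\Lambda$, and of an equivariant $\Lambda$-homomorphism $\cB\to\cO_{L_0}$ which takes $z$ to a uniformizer.
\end{definition}

Thus $\cB=\cA[Z]/(P)$ with $P=\prod_g(Z-gz)$, and $\cB$ is a torsor where the discriminant $\Delta$ of $P$ is invertible. There is a maximal point $\gamma\in M(\cO_{K_0})$ with $\gamma^*\cB=\cO_{L_0}$. Let $\m\subset\cB$ and $\n\subset\cA$ be the preimages of the maximal ideal of $\cO_{L_0}$. To \defi{shrink} the chart is to invert an element of $\cA\setminus\n$.

\begin{keylemma}\label{KL2}
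Suppose that $G$ is of Oort type, or that $L_0|K_0$ satisfies the condition in Theorem~\ref{local}, {\rm3)}. Then there is a chart with the following properties.
\begin{itemize}
\item[\rm(M)] In $M(\cO_K)$ the maximal points have volume $O(1)$, and the maximal ramified points have volume $O(q^{-1/2})$.
\item[\rm(V)] Let $S$ be a complete noetherian local $\Lambda$-algebra with residue field $k$. Let $B$ be a $G$-cover of $S$ whose closed fiber is identified with that of $\cO_{L_0}$. Then $B$, with this identification, is the base change of $\cB$ under a local homomorphism $\cA_\n\to S$.
\end{itemize}
\end{keylemma}

If $p\nmid|G|$, take $\cB=\Lambda[z]$ with $G$ acting on $z$ by roots of unity. Then $M$ is the affine line and (M) is clear. Property (V) follows by choosing a generator of $B$ which is an eigenvector. The other cases occupy the rest of the section.

\sub{A}{Two general lemmas}

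\begin{lemma}\label{chartlemma}
Let $\cB$ be a finitely generated $\Lambda$-domain with an action of $G$, and let $\cB\to\cO_{L_0}$ be an equivariant homomorphism taking $z$ to a uniformizer. Suppose that $\cB_\m$ is regular, and that its maximal ideal is generated by $z$ and by elements of $\cA=\cB^G$. Then $\cA\subset\cB$ is a chart after shrinking.
\end{lemma}

\begin{proof}
The ring $\cB$ is finite over the finitely generated algebra $\cA$, and $\m$ is the only prime above $\n$. So $\cB/\n\cB$ is generated over $k$ by $z$. By Nakayama's Lemma, $\cB_\m=\cA_\n[z]$. As $G$ acts faithfully, the degree of the extension is $|G|$, and so $\cB_\m=\cA_\n[Z]/(P)$. By flatness $\cA_\n$ is regular. These properties spread to a neighborhood of $\n$. Finally, a regular closed subscheme of an affine space over $\Lambda$ is locally a complete intersection.
\end{proof}

Now consider a chart, and an element $\tau\in G$ of order $m$ prime to $p$ with $\tau z=\zeta z$, $\zeta\in\Lambda$. We allow $\tau=1$. Let $g_1,\dots,g_n$ represent $G/\langle\tau\rangle$. After shrinking, the $\zeta$-eigenspace of $\tau$ in $\cB$ has an $\cA$-basis $e_1,\dots,e_n$, and we set $D=\det(g_ie_j)$. For $\tau=1$ we take $D$ to be the Vandermonde determinant $V$ of the conjugates of $z$.

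\begin{lemma}\label{volumelemma}
Suppose that $\cB$ has relative dimension $n$, and that it has a Gelfand--Leray form
\[
\eta\cdot d(g_1z)\wedge\dots\wedge d(g_nz),\qquad\eta\in\cB[1/\Delta]^\times .
\]
Let $E$ be a $G$-algebra over $K$. Suppose that $v\big(\eta\,D\,P'(z)\big)$ has the same value $w(E)$ for all $x\in M(\cO_K)$ and all equivariant isomorphisms $x^*\cB\cong\cO_E$. Then the set of these $x$ has volume $O(q^{-w(E)})$, uniformly in $E$.
\end{lemma}

\begin{proof}
Let $\omega$ be the Gelfand--Leray form of $M$. The presentation $\cB=\cA[Z]/(P)$ gives the form $\pm\omega/P'(z)$ on $\cB$. So, up to a unit of $\cB$,
\[
\omega=\eta\,P'(z)\,d(g_1z)\wedge\dots\wedge d(g_nz).
\]
The functions $g_iz$ define an \'etale map $\Spec\cB[1/p\Delta]\to\mathbb A^n$. Let $C_0$ bound the size of its geometric fibers.

Let $X_E$ be the twist of $\Spec\cB[1/p\Delta]$ by $E$. Its $K$-points are the equivariant homomorphisms $\cB[1/p\Delta]\to E$, and it is \'etale over $M_K$. Fix an $\cO_K$-basis $(\epsilon_j)$ of the $\zeta$-eigenspace of $\cO_E$, and write the image of $z$ as $\sum u_j\epsilon_j$. Over $\overline K$, composition with $\iota$ trivializes the twist, and $g_iz=\sum_ju_j\,\iota(g_i\epsilon_j)$. So $u:X_E(K)\to K^n$ is a local isomorphism with fibers of size at most $C_0$.

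Each $x$ in question lifts to a point of $X_E(K)$ given by an isomorphism $x^*\cB\cong\cO_E$. At such a point $u\in\cO_K^n$ and $|\det\iota(g_i\epsilon_j)|=|D|$, hence $|\omega|=q^{-w(E)}|du|$. So the volume is at most $C_0\,q^{-w(E)}$.
\end{proof}

We call $w(E)$ the \defi{weight} of $E$. There are $O(1)$ unramified $G$-algebras, and they have weight $0$. So (M) follows as soon as
\begin{equation}\label{mass}
\textstyle\sum_{E\ {\rm ramified}}\ q^{-w(E)}=O(q^{-1/2}),
\end{equation}
where the sum runs over the algebras which occur at maximal points.

\sub{B}{Cyclic and dihedral groups}

We treat two cases together:
\begin{itemize}
\item[(c)] $G=\langle\sigma\rangle$ is cyclic of order $N$, and $p$ divides $N$.
\item[(d)] $G$ is generated by involutions $s_1,s_2$, and $\sigma=s_1s_2$ has order $N$, a power $>1$ of $p$.
\end{itemize}
Set $h=\sigma^{N/p}$ and $n=|G|$, and fix a uniformizer of $L_0$.

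\smallskip
\underline{Step 1}. {\it The parameters.} Let $B$ be a cover of $S$ as in (V), for instance $\cO_{L_0}$. Choose $z\in B$ with the same image in the closed fiber as the uniformizer. We claim that there are unique polynomials over $S$, of degree $<N$, such that
\begin{equation}\label{param}
\hbox{(c)}\quad\sigma z=\alpha(z),\qquad\qquad
\hbox{(d)}\quad z+s_iz=\alpha^{(i)}(\xi_i),\quad\xi_i:=z\cdot s_iz .
\end{equation}
In case (c) this is clear. In case (d) the closed fiber is $k[z]/(z^{2N})$, so the $\xi_i^j$ and $z\xi_i^j$ with $j<N$ form a basis of $B$. Write $z+s_iz=\alpha^{(i)}(\xi_i)+z\beta(\xi_i)$. Applying $s_i$ gives $(s_iz-z)\beta(\xi_i)=0$. In a $G$-cover the elements $gz-z$ with $g\ne1$ are non-zero divisors, so $\beta=0$.

In both cases there are $n$ coefficients, which we denote collectively by $\alpha$. Their residues $\bar\alpha$ do not depend on $B$, and the constant terms have residue $0$.

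\smallskip
\underline{Step 2}. {\it One equation.} Now regard $\alpha$ and $z$ as variables. Let $\widehat\cR$ be the completion of $\Lambda[\alpha,z]$ at $(p,\,\alpha-[\bar\alpha],\,z)$. The equations \eqref{param} define automorphisms $\sigma$, respectively $s_1$ and $s_2$, of $\widehat\cR$ which fix $\alpha$. In case (d), $s_iz$ is the unique solution in the maximal ideal, and $s_i^2=1$ because the equation is symmetric in $z$ and $s_iz$. Let $\Gamma$ be the group generated by these automorphisms, and define $\sigma,h\in\Gamma$ by the same formulas as in $G$. For $B$ as in Step~1, the evident homomorphism $\widehat\cR\to B$ respects the generators of the two groups. In particular $hz\ne z$ in $\widehat\cR$.

For $g\in\Gamma$, the ideal $J_g=(gz-z)$ contains $gr-r$ for all $r\in\widehat\cR$. Hence $J_{g^{-1}}=J_g$ and $g'J_g=J_{g'gg'^{-1}}$, and
\[
\Phi:=(h^pz-z)/(hz-z)
\]
lies in $\widehat\cR$. Every conjugate of $h$ in $\Gamma$ is $h^{\pm1}$, so the ideal $(\Phi)$ is stable under $\Gamma$. Since $h^p$ acts trivially modulo $\Phi$, the group $G$ acts on $\widehat\cR/(\Phi)$. Further, $\Phi$ maps to zero in $B$, because there $h^pz=z$ and $hz-z$ is a non-zero divisor.

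Write $h^iz=H_i(z)$, with $H_i$ a power series whose coefficients depend on $\alpha$. Then
\[
\Phi=\sum_{i=0}^{p-1}\frac{H_i(hz)-H_i(z)}{hz-z}.
\]
Specialize $z$ and the constant terms to $0$. In case (c) also specialize the linear coefficient to its Teichm\"uller representative, whose order divides $N/p$. Then $H_i(0)=0$ and $H_i'(0)=1$, so
\begin{equation}\label{phip}
\Phi\ \hbox{ specializes to }\ p .
\end{equation}
Thus $\Phi$ is not in the square of the maximal ideal, and $\widehat\cR/(\Phi)$ is regular of dimension $n+1$.

To pass to finite type, define $z_0,\dots,z_n$ as $z,\sigma z,\sigma^2z,\dots$ in case (c), and as $z,s_1z,s_1s_2z,s_1s_2s_1z,\dots$ in case (d). Then $z_{n/p}=hz$ and $z_n=h^pz$. Consecutive terms satisfy
\begin{equation}\label{chain}
\hbox{(c)}\quad z_{j+1}=\alpha(z_j),\qquad\qquad\hbox{(d)}\quad z_j+z_{j+1}=\alpha^{(i)}(z_jz_{j+1}),
\end{equation}
with $i=1$ for even $j$ and $i=2$ for odd $j$. These equations define a local ring $\cR$, essentially \'etale over $\Lambda[\alpha,z]$, with completion $\widehat\cR$. By faithful flatness $\Phi\in\cR$. Let $\cB\subset\widehat\cR/(\Phi)$ be the $\Lambda$-algebra generated by $\alpha$ and the $z_j$. It is stable under $G$, and $\cB_\m=\cR/(\Phi)$. By Lemma~\ref{chartlemma} we get a chart.

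This chart satisfies (V). Indeed, $\cB\to B$ maps $\cA$ into $B^G=S$, and $\cB\otimes_\cA S\to B$ is a surjection between free modules of the same rank.

\smallskip
\underline{Step 3}. {\it The form.} In case (d), let $V_i$ be the Vandermonde determinant of the $N$ conjugates of $\xi_i$. Shrink the chart so that the $\xi_i^j$ and $z\xi_i^j$, $j<N$, form a basis of $\cB$. The determinant of the conjugates of this basis is divisible by $V_i$, so $V_i$ is a unit of $\cB[1/\Delta]$. Set $V_*=V$ in case (c), and $V_*=V_1V_2$ in case (d).

Differentiate the $n$ equations \eqref{chain}. In the $j$-th one, $dz_{j+1}$ has a unit coefficient, and the coefficients of the $d\alpha$ are the powers of $z_j$, respectively of $z_jz_{j+1}$. Hence, modulo $\Phi$ and up to a unit,
\[
dz_0\wedge\dots\wedge dz_n=V_*\;dz\wedge d\alpha ,
\]
where $d\alpha$ now stands for the exterior product over all $n$ coefficients. Also $dz_n-dz_0=(hz-z)\,d\Phi$ modulo $\Phi$. So after shrinking, a Gelfand--Leray form of $\cB$ is, up to a unit,
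\[
\eta\;dz_0\wedge\dots\wedge dz_{n-1},\qquad\eta=(hz-z)/V_* .
\]
Thus Lemma~\ref{volumelemma} applies with $\tau=1$.

\smallskip
\underline{Step 4}. {\it The count in case {\rm(c)}.} Here $w(E)$ is the number $\beta$ of Fact~\ref{conductor}. There are $O(1)$ tamely ramified algebras, and they have weight at least $1/2$. A wildly ramified algebra of conductor $a$ has weight $a$. By Fact~\ref{count} there are $O(q^{a-1})$ of them, and $a$ is bounded. This proves \eqref{mass}.

\smallskip
\underline{Step 5}. {\it The count in case {\rm(d)}.} Let $C=\langle\sigma\rangle$, and let $\varepsilon$ be the character of $G$ with kernel $C$. At a maximal point, the $\xi_i^j$ with $j<N$ span a direct summand of $\cO_E$ of rank $N$ inside $E^{s_i}$. So they form a basis of $\cO_{E^{s_i}}$. Hence $2v(V_i)=d(E^{s_i})$, and likewise $2v(V)=d(E)$. We have the identity of characters
\[
{\rm reg}_G-\Ind_{\langle s_1\rangle}^G1-\Ind_{\langle s_2\rangle}^G1=\varepsilon-1 .
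\]
So the conductor-discriminant formula gives $v(V/V_*)=a(\varepsilon)/2$.

Let $K'=\iota(E^C)$, and let $\chi$ be the character of $K'^\times$ given by a faithful character of $C$. The different of $K'|K$ has valuation $a(\varepsilon)/2$. By the transitivity of differents, and by Fact~\ref{conductor} over $K'$,
\begin{equation}\label{dihedral}
w(E)=a(\varepsilon)+a(\chi)/e(K'|K).
\end{equation}
The pair $(K',\chi)$ determines $E$ up to $O(1)$ choices. If $K'\ne K$, then $\chi$ is trivial on $K^\times$, because the transfer from a dihedral group to its group of rotations is trivial. We now apply Fact~\ref{count}.

$\bullet$ If $K'|K$ is trivial or unramified, then $E$ is ramified only for $a=a(\chi)\ge1$. There are $O(q^{a-1})$ such algebras, and they have weight $a$.

$\bullet$ If $\delta=a(\varepsilon)\ge1$, there are $O(q^{\delta-1})$ fields $K'$. For each of them there are $O(q^{a/2})$ characters of conductor $a$, and the weight is $\delta+a/2$.

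This proves \eqref{mass}. We note that for $N=2$, formula \eqref{dihedral} says that $w(E)$ is half the sum of the conductors of the three non-trivial characters of $G$.

\sub{C}{Adding a tame automorphism}

It remains to treat $G=H\rtimes\langle\tau\rangle$, with $\tau$ of order $m>1$, in two cases:
\begin{itemize}
\item[(c$'$)] $H=\langle\sigma\rangle$ is a cyclic $p$-group on which $\langle\tau\rangle$ acts faithfully, $p\nmid m$, and $m$ divides $l+1$.
\item[(d$'$)] $p=2$ and $G=A_4$. Here $H=\{1,s_1,s_2,s_3\}$, $m=3$, and $\tau s_i\tau^{-1}=s_{i+1}$.
\end{itemize}
Now set $n=|H|$. Then $n\equiv1$ mod $m$. Choose the uniformizer $z$ of $L_0$ so that $\tau z=\zeta z$ with $\zeta\in\Lambda$. In case (c$'$) write $\tau\sigma\tau^{-1}=\sigma^r$ with $r>0$. Then $m$ divides $p-1$, and $r\equiv\zeta^l=\zeta^{-1}$ mod $p$ by \cite{Se1}, IV, \S2, Proposition~9.

Let $\cB_H$ be the finitely generated ring constructed in B) for $L_0|L_0^H$, before shrinking. Let $P_H$, $\eta_H$, $V_H$ and $w_H$ be the corresponding data.

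\smallskip
\underline{Step 1}. {\it The action of $\tau$.} The parameters $\alpha$ are recovered from the $gz$, $g\in H$, by interpolation. So these $n$ elements generate the fraction field of $\cB_H$, and they are algebraically independent for reasons of dimension. The rule $\tau(gz)=\zeta\cdot(\tau g\tau^{-1})z$ therefore extends the action of $H$ on this field to an action of $G$.

In case (c$'$) write $\alpha(Z)=\sum\alpha_jZ^j$. Applying $\tau$ to \eqref{param} gives
\begin{equation}\label{tauc}
\textstyle\sum_j\zeta^{j-1}\tau(\alpha_j)Z^j\equiv\alpha^{\circ r}(Z)\ \bmod P_H(Z),
\end{equation}
so $\cB_H$ is stable under $\tau$.

In case (d$'$) write $\alpha^{(i)}=\lambda_i+\mu_iZ$, for $i=1,2,3$. On the conjugates of $z$, the involution $s_i$ is the M\"obius transformation $(\lambda_i-Z)/(1-\mu_iZ)$. From $s_3=s_1s_2$ and from \eqref{param} we get
\begin{equation}\label{taud}
\lambda_3=\frac{\lambda_2-\lambda_1}{1-\lambda_1\mu_2},\qquad
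\mu_3=\frac{\mu_1-\mu_2}{1-\lambda_1\mu_2},\qquad
\tau\lambda_i=\zeta\lambda_{i+1},\qquad\tau\mu_i=\zeta^{-1}\mu_{i+1}.
\end{equation}
We adjoin $\lambda_3$ and $\mu_3$ to $\cB_H$. This does not change its local ring at $\m$, and makes it stable under $\tau$.

In both cases $\cB_H\to\cO_{L_0}$ is $G$-equivariant, by the uniqueness in \eqref{param}.

\smallskip
\underline{Step 2}. {\it The eigenvalues of $\tau$ on $\m/(\m^2,z)$ are $\zeta^{-j}$, for $0\le j<n$.}

In case (c$'$) we have $\bar\alpha_1=1$, and $\Phi\equiv p$ modulo $(z,\alpha_0,\alpha_1-1)$ by \eqref{phip}. So the $\alpha_j-[\bar\alpha_j]$ form a basis of $\m/(\m^2,z)$, and $p$ lies in the span of the first two. In this space $\sigma z=\alpha_0$ and $\sigma^rz=r\alpha_0$, so $\tau\alpha_0=r\zeta\alpha_0$. Modulo $(z,\alpha_0)$ we have $P_H=Z^n$, and the coefficient of $Z^j$ in $\alpha^{\circ r}$ is a polynomial in $\alpha_1,\dots,\alpha_j$. It equals $\alpha_1^r$ for $j=1$, and for every $j\ge1$ its derivative with respect to $\alpha_j$ is $r$ modulo $\m$. By \eqref{tauc}, $\tau$ is triangular with diagonal entries $r\zeta^{1-j}=\zeta^{-j}$.

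In case (d$'$) we have $\Phi\equiv2$ modulo $(z,\lambda_1,\lambda_2)$. So $\lambda_1,\lambda_2$ span a plane in $\m/(\m^2,z)$, and the quotient is a cotangent space of $k[\mu_1,\mu_2]$. By \eqref{taud} we have $\lambda_1+\lambda_2+\lambda_3=0$ in the plane, and $\mu_1+\mu_2+\mu_3=0$ in $k[\mu_1,\mu_2]$. Hence the eigenvalues are $\zeta\cdot\zeta^{\pm1}$ and $\zeta^{-1}\cdot\zeta^{\pm1}$, as claimed.

\smallskip
\underline{Step 3}. {\it The chart.} By averaging over $\langle\tau\rangle$, choose $H$-invariant elements $x_1,\dots,x_n\in\m$ which generate $\m$ locally together with $z$, and satisfy $\tau x_j=\zeta^{k_j}x_j$ with $0\le k_j<m$. By Step~2,
\[
\kappa:=\textstyle\sum_jk_j=(n-1)(m-1)/2 .
\]
The element $t=\prod_{g\in H}gz$ satisfies $\tau t=\zeta t$. So the $y_j=x_j/t^{k_j}$ are $G$-invariant. We set
\[
\cB=\cB_H[y_1,\dots,y_n].
\]

Let $B$ be a cover of $S$ as in (V), for instance $\cO_{L_0}$, and choose its generator $z$ with $\tau z=\zeta z$. The $z^it^j$ with $i<n$ and $j<m$ form a basis of $B$, and $t^m\in B^G=S$. Hence $B$ is an $H$-cover of $S[t]$. By B) there is a homomorphism $\cB_H\to B$, and it is $G$-equivariant as in Step~1. It takes $x_j$ into $t^{k_j}S$. Since $\tau z-z$ is a non-zero divisor of $B$, so is $t$, and the homomorphism extends to $\cB$. The residues of the $y_j$ depend only on the closed fiber of $B$. This defines $\cB\to\cO_{L_0}$, and it proves (V) once we know that $\cB$ gives a chart.

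The map $\Lambda[X_1,\dots,X_n,Z]\to\cB_H$ given by $(x,z)$ is unramified at $\m$. So the local ring of $\cB_H$ is $\cR_1/(\Psi)$, where $\cR_1$ is local and essentially \'etale over $\Lambda[X,Z]$. Since $x$ and $z$ generate the maximal ideal, we can arrange that $\Psi\equiv p$ modulo $(X,Z)$. Lift $t$ to an element of $Z\m_{\cR_1}$, again denoted $t$. Let $\cR_2$ be the local ring of
\[
\cR_1[Y_1,\dots,Y_n]\big/\big(X_j-t^{k_j}Y_j\big)_j
\]
at the point given by $\cO_{L_0}$. The differential $dt$ vanishes at the closed point. So $\cR_2$ is essentially \'etale over $\Lambda[Y,Z]$, and $dX\wedge dZ=t^\kappa\,dY\wedge dZ$ up to a unit.

In $\cR_2$ we have $\Psi\equiv p$ modulo $Z$ and the $Y_j$ with $k_j=0$. These elements and $p$ are part of a regular system of parameters. Hence $\cR_2/(\Psi)$ is regular, and in particular a domain. In it $t\ne0$, so it equals $\cB_\m$. By Lemma~\ref{chartlemma} we get a chart. It satisfies the hypothesis of Lemma~\ref{volumelemma} with
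\[
\eta=\eta_H/t^\kappa .
\]

\smallskip
\underline{Step 4}. {\it The weight.} Shrink the chart so that the $z^it^j$ form a basis of $\cB$, and so that the bases used in B) are bases of $\cB$ over $\cA[t]$. The $\zeta$-eigenspace is spanned by the $z^it^j$ with $i+j\equiv1$ mod $m$. For $i=0,\dots,n-1$ these exponents $j$ add up to $\kappa+1$. Hence $D=\pm t^{\kappa+1}V_H$.

At a maximal point we have $\cO_{E^H}=\cO_K[t]$, so $v(t^m)$ is $0$ or $1$. By the transitivity of differents, $v(P'(z))=v(t^{m-1}P_H'(z))$. With $K'=\iota(E^H)$ we get
\[
w(E)=v(t^m)+v\big(\eta_HV_HP'_H(z)\big)=v(t^m)+w_H/e(K'|K).
\]
Here $w_H$ is the weight, computed in B), of the $H$-algebra over $K'$ defined by $E$. In case (c$'$) this algebra is given by a character $\chi$ of $K'^\times$, and $w_H=a(\chi)$. In case (d$'$) it is given by three quadratic characters with product $1$, and $w_H$ is half the sum of their conductors.

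\smallskip
\underline{Step 5}. {\it The count.} Since $K'|K$ is tame, there are $O(1)$ choices for it. We apply Fact~\ref{count}.

$\bullet$ Let $v(t^m)=1$. Then $K'=K(t)$ is totally ramified of degree $m$, and $\tau$ acts on $U^j/U^{j+1}$ by $\zeta^j$.

In case (c$'$) we have $\chi\circ\tau=\chi^r$. So $\nu_j=1$ unless $j\equiv-1$ mod $m$. There are $O(q^{a/m})$ characters of conductor $a$, and the weight is $1+a/m$.

In case (d$'$) the three characters are conjugate, so they have the same conductor $a$. There are $O(q^{a/2})$ choices, and the weight is $1+a/2$.

$\bullet$ Let $v(t^m)=0$. Then $K'|K$ is unramified, and $U^j/U^{j+1}$ is free of rank one over $\F_q[\Gal(K'|K)]$.

In case (c$'$) the characters of $U^j/U^{j+1}$ which occur lie in one eigenspace of $\Gal(K'|K)$, so $\nu_j\le q$. There are $O(q^{a-1})$ characters of conductor $a\ge1$, and the weight is $a$.

In case (d$'$) with $K'=K$, the count is that of B), Step~5. Otherwise $K'|K$ is cubic, and the three characters are conjugate, with conductor $a\ge2$ if $E$ is ramified. They agree on $K^\times$ and have product $1$, so they are trivial on $K^\times$. Hence $\nu_j\le q^2$ for odd $j$. There are $O(q^a)$ choices, and the weight is $3a/2$.

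\smallskip
In all cases the contribution to \eqref{mass} is $O(q^{-1})$. Key Lemma~\ref{KL2} is proved. \qed

\section{Proof of the theorems}

Let $L|K$ be a Galois extension of $p$-adic fields with group $G$ and inertia group $I$, and set $K_0=L^I$. The $G$-cover $\cO_L\otimes_{\cO_K}\cO_{K_0}$ is induced from the $I$-cover $\cO_L$ of $\cO_{K_0}$. Since idempotents lift, its deformations are induced as well. So $L|K$ is deformable if and only if the totally ramified extension $L|K_0$ is.

\sub{A}{Existence in Theorem~\ref{local}}

Suppose that $I$ is of Oort type, or that the condition in 3) holds. Take the chart for $L|K_0$ given by Key Lemma~\ref{KL2}. By (M), Key Lemma~\ref{KL1} applies to $M\otimes_\Lambda\cO_{K_0}$ and $\gamma$. It gives $x\in M(\cO_s[[T]])$ with $x(0)=\gamma$ and $\Delta(x)\not\equiv0$ mod $\pi$. Then $x^*\cB$ is a tame deformation of $\cO_L\otimes_{\cO_{K_0}}\cO_s$. This proves 1), and the sufficiency in 3).

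\sub{B}{The obstructions}

If a totally ramified extension is deformable, then a set $\Xi$ as in Fact~\ref{bertin} exists, because unramified base change does not alter the numbers $i(g)$.

\smallskip
{\it Necessity in {\rm3)}.} Every $\tau\ne1$ in $\Z/m$ has $i(\tau)=1$, so it has exactly one fixed point in $\Xi$. If $\tau$ centralized $C$, it would be central in $I$. Its fixed point would then be fixed by $I$, and $I$ would be cyclic. So the action is faithful. As the stabilizers are cyclic, $\Z/m$ acts freely on $\Xi^C$. This set has $l+1$ elements, so $m$ divides $l+1$.

\smallskip
{\it Proof of {\rm2)}.} Let $G$ be cyclic-by-$p$ and not of Oort type. Suppose first that we are not in the case where $p=2$ and $G$ is a generalized quaternion group of order at least $16$. By \cite{CGH2}, Theorem~1.2, there is a faithful action of $G$ on $\overline\F_p[[z]]$ for which no finite $G$-set $\Xi$ with non-trivial cyclic stabilizers satisfies $|\Xi^g|=i(g)$ for all $g\ne1$. By Krasner's Lemma this action comes from a totally ramified $G$-extension of some $\F_q((t))$.

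Let $K$ be a $p$-adic field with residue field $\F_q$ and $v(p)=e$. By \textsc{Deligne} \cite{De}, the absolute Galois groups of $K$ and $\F_q((t))$ are isomorphic modulo their $e$-th upper ramification groups, compatibly with the filtrations. For large $e$ we get a totally ramified $G$-extension of $K$ with the same numbers $i(g)$. It is not deformable.

Now let $p=2$, and let $G$ be generalized quaternion of order $2N$, with $N\ge8$. Let $\rho$ be a faithful representation of dimension two. Every non-trivial subgroup of $G$ contains the center, so it has no invariants in $\rho$. By Fact~\ref{bertin}, $a(\rho)$ is even for every deformable totally ramified $G$-extension. We construct one with $a(\rho)$ odd.

Let $K=\Q_2(\sqrt{-1})$ and $K'=K(\sqrt\pi)$, so $d(K')=5$. Let $\theta$ be a quartic character of $K^\times$ attached to $K(\pi^{1/4})$. The character $\chi_0=\theta\circ{\rm N}_{K'|K}$ is quadratic, so $a(\chi_0)\le9$. Its restriction to $K^\times$ is the character $\theta^2$ of $K'|K$.

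Let $\cX$ be the group of characters of $K'^\times/K^\times$ of order dividing $N$. The group $K'^\times/K^\times$ has $\Z_2^2$ as a quotient. So $|\cX|\ge64$, and $\psi\mapsto\psi^{N/2}$ takes at least four values on $\cX$. Hence the $\psi$ with $\psi^{N/2}$ unramified form a proper subgroup. So do the $\psi$ with $a(\psi)\le9$, because $K'^\times/K^\times U^9$ has order $32$. Choose $\psi$ outside both subgroups, and set $\chi=\chi_0\psi$.

Then $\chi$ cuts out a totally ramified extension $L|K'$ of degree $N$. Since $\chi$ restricts to $\theta^2$ on $K^\times$, the extension $L|K$ is Galois with group $G$. The conductor $a(\chi)=a(\psi)$ is even by Fact~\ref{count},~2). Therefore $\rho=\Ind\chi$ has odd conductor $5+a(\chi)$.

\sub{C}{Deforming without enlarging the residue field}

We prove Theorem~\ref{local}, 4). The chart $M$ for $L|K_0$ is smooth over $\Lambda$ at $\n$. Indeed, in the tame case $M$ is the affine line. If $K|\Q_p$ is unramified, then $\cO_{K_0}=\Lambda$, and $\gamma$ is a section of the regular $\Lambda$-scheme $M$. So in both cases the completed local ring $S_0$ of $M\otimes_\Lambda\cO_{K_0}$ at this point is a power series ring over $\cO_{K_0}$.

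Write $\cO_L=\cO_K[\theta]$. Consider the affine $\cO_K$-scheme whose $S$-points are a monic polynomial $Q$ of degree $|G|$ together with an action of $G$ on $S[Z]/(Q)$. Let $\Delta$ now denote the norm of $\prod_{g\ne1}(gZ-Z)$. It is invertible exactly where $S[Z]/(Q)$ is a torsor. Let $R$ be the completed local ring of this scheme at the closed point given by $(\cO_L,\theta)$, modulo its $\Delta$-power torsion. Then $R$ carries the universal $G$-cover, with generator, whose closed fiber is that of $(\cO_L,\theta)$. The same holds over $\cO_{K_0}$ for the local ring $R_0=R\otimes_{\cO_K}\cO_{K_0}$.

Over $S_1=S_0[[u_1,\dots,u_{|G|}]]$ consider the $G$-cover induced from $\cB$. Give it the generator $\tilde\theta+\sum u_ie_i$, where $\tilde\theta$ lifts the residue of $\theta$ and $(e_i)$ is a basis, both defined over $S_0$. This gives a homomorphism $R_0\to S_1$. Conversely, the universal cover of $R_0$ is induced from an $I$-cover, which by (V) comes from a homomorphism $S_0\to R_0$. The coordinates of the universal generator extend this to $S_1\to R_0$. By universality the composite $R_0\to S_1\to R_0$ is the identity. So $R_0$ is a retract of a power series ring. Hence it is formally smooth over $\cO_{K_0}$, and $R$ is formally smooth over $\cO_K$.

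Thus $R=\cO_K[[x_1,\dots,x_r]]$, with $\cO_L$ at $x=0$. By A) a tame deformation exists after an unramified extension, so $\Delta\not\equiv0$ mod $\pi$ in $R$. For suitable $n_i\ge1$, the substitution $x_i=T^{n_i}$ keeps $\Delta$ non-zero modulo $\pi$. It gives a tame deformation of $\cO_L$. Theorem~\ref{local} is proved. \qed

\sub{D}{The local-global principle}

We prove Theorem~\ref{global}. Let $f$ be a common multiple of the degrees of the unramified extensions which Theorem~\ref{local} requires at the primes in $\Sigma$. By part 4), no extension is needed at the tame primes, and $f=1$ if the primes in $\Sigma$ are unramified over $\Q$.

Let $F'$ be as in the theorem. Set $\cO=\cO_{F'}$, $B_0=\cO_L\otimes_{\cO_F}\cO$ and $E=B_0\otimes_\cO F'$. Tame deformations are stable under induction and under finite extensions of the $p$-adic base field. So for every prime $\p$ of $\cO$, the completion of $B_0$ at $\p$ has a tame deformation $B_\p$. Where $B_0$ is \'etale we take the constant one.

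Since $E$ is \'etale over $F'$, for each $j\ge1$ there is a unique isomorphism
\[
(B_\p/T^j)\otimes F'_\p\cong E_\p[T]/(T^j)
\]
which lifts the identity, and it is equivariant. Let $B_{(j)}$ be the $\cO$-lattice in $E[T]/(T^j)$ whose completions are the $B_\p/T^j$. It is a $G$-stable subring, it is locally free over $\cO[T]/(T^j)$, and $B_{(j+1)}/T^j=B_{(j)}$. All of this can be checked on completions.

So $B=\varprojlim B_{(j)}$ is finite and locally free over $\cO[[T]]$, with $B/TB=B_0$ and $B\otimes\cO_\p[[T]]=B_\p$. It is generically a torsor, because the $B_\p$ are. Its fiber at $\p[[T]]$ is that of $B_\p$, hence \'etale. Thus $B$ is a tame deformation of $B_0$. \qed

\sub{E}{Galois representations}

We prove Theorem~\ref{reps}. After an unramified extension, the image of $\rho$ equals the image of inertia. The assertion is compatible with direct sums. So we may assume that $\rho=\Ind_{K'}^K\chi$, where $\chi$ cuts out a cyclic extension $L|K'$ and $L|K$ is totally ramified. Let $\cA\subset\cB$ be the chart for $L|K'$ given by Key Lemma~\ref{KL2}.

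Let $M'$ be the $\cO_K$-scheme whose $S$-points are the pairs $(Q,x)$, where $Q\in S[X]$ is monic of degree $[K':K]$ and $x\in M\big(S[X]/(Q)\big)$. This is a Weil restriction of $M$ along a finite free map, so it is a complete intersection. We pass to the principal open subset where $z$ generates $x^*\cB$ over $S$, and let $P$ be the characteristic polynomial of $z$. An Eisenstein polynomial for $K'$, together with $\gamma$, gives a maximal point of $M'$.

Consider a maximal point $(Q,x)\in M'(\cO_s)$. Then $\cO_s[X]/(Q)$ is the ring of invariants of $x^*\cB$, so it is a maximal order $\prod\cO_{K_i}$. The components $x_i\in M(\cO_{K_i})$ are maximal. By the description of volumes as densities, the measure on the fiber above $Q$ is the product of the measures on the $M(\cO_{K_i})$. If the point is ramified, then $\disc Q$ is not a unit, or some $x_i$ is ramified. The first condition holds for a set of $Q$ of measure $O(q^{-s})$. By Fubini's theorem and (M), the maximal ramified points have volume $O(q^{-s/2})$.

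So Key Lemma~\ref{KL1} applies. After an unramified extension of $K$ it gives rings
\[
A=\cO_K[[T]]\ \subset\ A'=A[X]/(Q)\ \subset\ B,\qquad A'/TA'=\cO_{K'},\quad B/TB=\cO_L,
\]
where $B$ is a cyclic cover of $A'$, and $B$ is \'etale over $A$ at $(\pi)$. Let $\tilde\chi$ be the character of this cover which extends $\chi$, and let $\tilde\rho=\Ind\tilde\chi$. Then $\tilde\rho$ is unramified at $(\pi)$ and $(T)$, and it specializes to $\rho$.

At every other height one prime $x$ of $A$, the conductor of $\tilde\rho$ is $\codim\tilde\rho^{\,I_x}$. The formula for the conductor of an induced representation reads
\[
\codim\tilde\rho^{\,I_x}=v_x(\disc Q)+\textstyle\sum_{x'|x}\,[\kappa(x'):\kappa(x)]\,\codim\tilde\chi^{I_{x'}} .
\]
Multiply by $n_x$ and sum over $x$. The first terms add up to $d(K')$. Since $n_{x'}=[\kappa(x'):\kappa(x)]\,n_x$, the second terms add up to $a(\chi)$, by Fact~\ref{bertin} for $B$ over $A'$. Finally $d(K')+a(\chi)=a(\rho)$. \qed

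\begin{remark}\label{last}
1) The residue field must be enlarged in general. Let $L|K$ be ramified and cyclic of degree $p$, with character $\chi$. In a tame deformation of $\cO_L$, the residue field of each branch component $x$ contains $\zeta_p$. So the residue degree of $K(\zeta_p)|K$ divides every $n_x$, and hence divides $a(\chi)=\sum n_x$. Now take $p\ge5$ and $K=\Q_p\big((-up)^{1/(p-1)}\big)$, with $u$ a primitive root modulo $p$. The residue degree is then $p-1$, whereas $K$ has characters of order $p$ and conductor $2$.

2) For cyclic $L|K$ the conductor counts branch points, as it does for curves. Suppose that $L|K$ is totally ramified, with faithful character $\chi$, and has a tame deformation. The reduced branch divisor has an equation $\phi(T)\not\equiv0$ mod $\pi$, and $v(\phi(0))=a(\chi)$ by Fact~\ref{bertin}. Let $\Omega$ be a complete algebraically closed non-archimedean extension of the residue field of $K$, with pseudo-uniformizer $\varpi$. Substitute $T=[\varpi]$ in the ring $W_{\cO_K}(\cO_\Omega)$. Then $\phi([\varpi])$ is primitive of degree $a(\chi)$, so by \textsc{Fargues--Fontaine} \cite{FF} it is a product of $a(\chi)$ primitive elements of degree one. Thus the wild point splits into $a(\chi)$ untilts of $\Omega$ of characteristic zero, counted with multiplicity.
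\end{remark}

\end{document}
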